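\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newcommand{\D}{\Delta}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pbar}{\overline{\varphi}}

\begin{document}
\title{The Overfull Conjecture for graphs of every order\\ with minimum degree at least $4n/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Overfull Conjecture and the 1-Factorization Conjecture are known for sufficiently large graphs, but much less is known when the order is unrestricted. We prove the Overfull Conjecture for every graph of order $n$ whose maximum degree $\D$ and minimum degree $\delta$ satisfy $\D+4\delta\ge 4n-3$. Nothing is assumed about the size of $n$ or about the core. In particular, every regular graph of even order $n$ and degree at least $(4n-3)/5$ has a 1-factorization. This improves the bound $\frac{\sqrt7-1}{2}n$ of Chetwynd and Hilton and of Niessen and Volkmann. The proof uses only fans and Kempe changes.
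\end{abstract}

\section{Introduction}

Our notation follows~\cite{Book}. Graphs are finite and simple, while multigraphs may have parallel edges but no loops. We write $\D(G)$, $\delta(G)$ and $\chi'(G)$ for the maximum degree, the minimum degree and the chromatic index of $G$. By Vizing's theorem~\cite{Vizing}, a graph $G$ is either of \emph{class 1}, meaning $\chi'(G)=\D(G)$, or of \emph{class 2}, meaning $\chi'(G)=\D(G)+1$. Deciding which case holds is NP-complete~\cite{Holyer}. A class 2 graph of maximum degree $\D$ is \emph{$\D$-critical} if all its proper subgraphs are $\D$-edge-colorable.

A graph $H$ is \emph{$\D$-overfull} if $|E(H)|>\D\lfloor |V(H)|/2\rfloor$. Such a graph is not a union of $\D$ matchings. The Overfull Conjecture of Chetwynd and Hilton~\cite{CH86} states that a graph of order $n$ and maximum degree $\D>n/3$ is of class 2 only if it has a $\D$-overfull subgraph. It implies the 1-Factorization Conjecture, which states that regular graphs of even order $n$ and degree at least $n/2$ are of class 1.

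Both conjectures are settled for sufficiently large $n$. The 1-Factorization Conjecture was proved in this range by Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT}. The Overfull Conjecture was proved by Chen, Folz and Shan~\cite{CFS}, following work of Shan~\cite{Shan} and of Chen, McDonald and Shan~\cite{CMS}.

The results that hold for every $n$ are much weaker. Chetwynd and Hilton~\cite{CH89} and Niessen and Volkmann~\cite{NV} proved the 1-Factorization Conjecture for degree at least $\frac{\sqrt7-1}{2}n\approx0.823n$. Cariolaro and Hilton~\cite{CaH} reached about $0.758n$, but had to exclude two special cases. For irregular graphs, Plantholt~\cite{Plantholt} proved the Overfull Conjecture when $n$ is even and $\delta\ge\frac{\sqrt7}{3}n\approx0.882n$.

Another approach uses the \emph{core} of a graph, the subgraph induced by its vertices of maximum degree. Cao, Chen, Jing and Shan~\cite{CCJS} proved that a $\D$-critical graph is $\D$-overfull if its core has minimum degree at most $k$ and $\D\ge 2n/3+3k/2$. They proposed their recoloring method as a route to the Overfull Conjecture. We develop that method to obtain a theorem with no hypothesis on the core or on the size of $n$.

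\begin{THM}\label{main}
Let $G$ be a graph of order $n$, maximum degree $\D$ and minimum degree $\delta$, and suppose that $\D+4\delta\ge4n-3$. Then $G$ is of class 2 if and only if either $n$ is odd and $G$ is $\D$-overfull, or $n$ is even and $G-w$ is $\D$-overfull for some vertex $w$.
\end{THM}

If $G$ is $\D$-regular of even order, then $G-w$ has exactly $\D(n-2)/2$ edges. Hence we have the following.

\begin{COR}
The Overfull Conjecture holds for every graph of order $n$ and minimum degree at least $(4n-3)/5$. Every regular graph of even order $n$ and degree at least $(4n-3)/5$ has a 1-factorization.
\end{COR}

Theorem~\ref{main} falls short of proving either conjecture for all orders. It also falls short of the range $\D\ge 3n/4$ suggested as a goal in~\cite{CCJS}. For sufficiently large $n$ the corollary is already known, so its content is that it holds for every $n$. Among results of that kind it improves the constants $0.823$ and $0.882$ to $0.8$, and it covers odd orders.

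Two ideas in the proof come from earlier work. Deleting a vertex of a regular graph and restoring it by parity is due to Chetwynd and Hilton~\cite{CH85}. Enlarging a maximum fan by neighbors of one of its vertices is the extended multi-fan of~\cite{CCJS}. The main new step is Lemma~\ref{pair}, which treats two vertices outside the fan at once and shows that their edges to the extended fan all have different colors.

\section{Preliminaries}

We first fix the terminology for recoloring. We then define the fans that we use and state three lemmas, which are proved in Sections~\ref{pextend}--\ref{pcomplete}.

\subsection{Basic notation}

Let $\CC^\D(G)$ be the set of proper edge colorings of a multigraph $G$ with colors from $\{1,\dots,\D\}$. For such a coloring $\varphi$, let $\pbar(w)$ be the set of colors \emph{missing} at $w$, that is, appearing on no edge at $w$. For a vertex set $W$, put $\pbar(W)=\bigcup_{w\in W}\pbar(w)$. The set $W$ is \emph{elementary} if no color is missing at two of its vertices.

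An \emph{$(\alpha,\beta)$-chain} is a component of the spanning subgraph formed by the edges colored $\alpha$ or $\beta$. Two vertices are \emph{$(\alpha,\beta)$-linked} if they lie in the same chain. To \emph{swap} a chain is to exchange its two colors. If $w$ misses $\alpha$, then \emph{doing $\alpha\to\beta$ at $w$} means swapping the $(\alpha,\beta)$-chain that contains $w$. Afterwards $w$ misses $\beta$. If $w$ already missed both colors, nothing changes.

We often use the following fact. If two distinct vertices are $(\alpha,\beta)$-linked and each misses $\alpha$ or $\beta$, then they are the ends of their chain. Hence no third vertex missing $\alpha$ or $\beta$ lies in that chain.

\subsection{Fans and extended fans in a subgraph}\label{setting}

Let $G$ be a multigraph of maximum degree at most $\D$ that is not $\D$-edge-colorable. Let $e=rs_0$ be an edge and let $\varphi\in\CC^\D(G-e)$. A \emph{fan} is a sequence $F=(r,s_0,\dots,s_\ell)$ of distinct vertices such that, for each $h\ge1$, some edge joining $r$ and $s_h$ has a color missing at one of $s_0,\dots,s_{h-1}$. Its vertex set $V(F)$ includes $r$. The next lemma is standard; see~\cite[Theorem~2.1]{Book}.

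\begin{LEM}\label{fan}
For every fan $F$, the set $V(F)$ is elementary. If $i\in\pbar(r)$ and $\theta\in\pbar(s_h)$, then $r$ and $s_h$ are $(i,\theta)$-linked.
\end{LEM}

Now let $H$ be a simple subgraph of $G$ that contains $e$, and suppose that every vertex of $H$ has degree less than $\D$ in $G$. Then every vertex of $H$ misses a color, and $r$ misses at least two. An \emph{$H$-fan} is a fan whose defining edges belong to $H$. It is \emph{maximum} if no $H$-fan under any coloring in $\CC^\D(G-e)$ has more vertices.

Fix a maximum $H$-fan $F=(r,s_0,\dots,s_\ell)$ under a coloring $\varphi_0$. Put $u=s_\ell$, and fix a color $\beta$ missing at $u$. Call $\varphi\in\CC^\D(G-e)$ \emph{admissible} if
\begin{itemize}
\item $F$ is an $H$-fan under $\varphi$,
\item every vertex of $F$ misses the same colors as under $\varphi_0$, and
\item the set of colors on the edges at $r$ that are not in $H$ is the same as under $\varphi_0$.
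\end{itemize}
Let $K$ be the set of colors that appear on an edge at $r$ not in $H$ and do not belong to $\pbar(V(F))$. This set is the same for all admissible colorings. The \emph{extended fan} of an admissible coloring $\varphi$ is
\[
S=S(\varphi)=V(F)\cup\{z\in N_H(u)\setminus V(F):\ \varphi(uz)\notin K\}.
\]
Here and below, $uz$ denotes the edge of $H$ joining $u$ and $z$. Parts (a) and (b) of the next lemma are variants of~\cite[Lemma~2.4]{CCJS}.

\begin{LEM}\label{extend}
Let $\varphi$ be admissible and let $i\in\pbar(r)$.
\begin{enumerate}[(a)]
\item The set $S$ is elementary.
\item Let $z\in S\setminus\{r\}$ and $\theta\in\pbar(z)$. If $z\in V(F)$, or $\theta\notin K$, or $\varphi(uz)\ne i$, then $r$ and $z$ are $(i,\theta)$-linked.
\item Let $\theta\in\pbar(S)\setminus\pbar(r)$, and let $w\notin S$ miss one of $i$ and $\theta$. By swaps involving only the colors $i,\theta,\beta$, we can reach an admissible coloring in which $w$ misses the other one. The set $S$ and the colors missing at its vertices do not change.
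\item No edge of color $i$ joins a vertex of $S\setminus\{r\}$ to a vertex that misses a color of $\pbar(r)$.
\end{enumerate}
\end{LEM}

\begin{LEM}\label{pair}
Let $\varphi$ be admissible with $1,2\in\pbar(r)$. Let $R$ be obtained from $S$ by deleting the vertices $z\notin V(F)$ with $\varphi(uz)\in\{1,2\}$. Let $p$ and $q$ be distinct vertices, different from $r$, that both miss the color $1$. Then the edges between $\{p,q\}$ and $R\setminus\{r\}$ have pairwise different colors, and none of these colors is in $\pbar(R)$.
\end{LEM}

These two lemmas give the following extension result, from which Theorem~\ref{main} is derived. It places no upper bound on the order of the multigraph.

\begin{LEM}\label{complete}
Let $M$ be a multigraph of odd order with a set $X$ of exactly $\D$ vertices of degree $\D-1$, all other vertices having degree $\D$. Let $H$ be a simple subgraph of $M$ with $V(H)=X$ and $\delta(H)\ge\D-1-m$, where $\D\ge4m+1$. If $M-E(H)$ is $\D$-edge-colorable, then so is $M$.
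\end{LEM}

\section{Proof of Theorem~\ref{main}}

\begin{proof}
A $\D$-overfull subgraph forces class 2. So assume that $G$ is not $\D$-overfull if $n$ is odd, and that no $G-w$ is $\D$-overfull if $n$ is even. Put $m=n-1-\delta$. Then $\D\ge4m+1$, and each vertex is nonadjacent to at most $m$ others.

We first embed $G$ in a $\D$-regular multigraph of even order. Put $f(w)=\D-d_G(w)$ for $w\in V(G)$. If $n$ is odd, add a new vertex $\omega$ with $f(\omega)=\D$. In either case the sum of all values of $f$ is even.

Moreover, no value of $f$ exceeds the sum of the others. If $n$ is odd, the largest value is $\D$, and the others sum to $\D n-2|E(G)|\ge\D$. If $n$ is even, then $2|E(G)|-2d_G(w)\le\D(n-2)$ for every $w$, which says that the sum of all values is at least $2f(w)$. These two conditions imply that $f$ is the degree function of a loopless multigraph~\cite{Hakimi}. Adding its edges to $G$ gives a $\D$-regular multigraph $G^*$ of even order.

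Choose a vertex $v$ with $d_G(v)=\D$. No added edge is incident with $v$. Put
\[
X=N_G(v),\qquad Y=V(G)\setminus(X\cup\{v\}),\qquad M=G^*-v,\qquad H=G[X].
\]
Then $M$, $X$ and $H$ satisfy the order and degree conditions of Lemma~\ref{complete}.

We claim that $M'=M-E(H)$ is $\D$-edge-colorable. In $M'$, each vertex of $X$ has degree at most $m$. For $y\in Y$, the number of edges at $y$ whose other end is not in $X$ is at most
\[
|Y|-1+f(y)\le(n-2-\D)+(\D-\delta)=m-1.
\]
Temporarily omit the edges between $X$ and $Y$. Then every vertex other than $\omega$ has degree at most $m$. Give distinct colors to the edges at $\omega$, if it exists, and color the other remaining edges greedily.

Now restore the omitted edges one at a time. Suppose that restoring an edge $yx$, with $y\in Y$ and $x\in X$, is the first step that destroys $\D$-edge-colorability. Take a coloring of the multigraph just before this step. The vertex $x$ misses at least $\D-m+1>m-1$ colors, and all of them are present at $y$. So one of them appears on an edge $yx'$ with $x'\in X\setminus\{x\}$. Then $(y,x,x')$ is a fan. But $x$ and $x'$ each miss at least $\D-m>\D/2$ colors, contrary to Lemma~\ref{fan}. This proves the claim.

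By Lemma~\ref{complete}, $M$ has a $\D$-edge-coloring. Each of the $\D$ vertices of $X$ misses exactly one color, and no other vertex misses any. Since $M$ has odd order, every color is missing somewhere. Hence the vertices of $X$ miss distinct colors, and we assign these colors to the edges at $v$. Thus $G^*$ is $\D$-edge-colorable, and so is $G$.
\end{proof}

\section{Proof of Lemma~\ref{extend}}\label{pextend}

We first record two properties of every admissible coloring.
\begin{enumerate}[(F1)]
\item A color outside $K$ either belongs to $\pbar(V(F))$ or appears on an edge of $H$ from $r$ to a vertex outside $F$.
\item The color $\beta$ appears at $r$ on an edge that is not in $H$.
\end{enumerate}
Property (F1) follows from the definition of $K$, because the colored edges of $H$ from $r$ to $V(F)$ are the edges of the fan. For (F2), Lemma~\ref{fan} shows that $u$ is the only vertex of $F$ missing $\beta$. Thus $\beta$ is present at $r$. It is not on an edge of the fan, since $u$ is the last vertex. It is not on another edge of $H$ at $r$, since $F$ is maximum.

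Next we describe two kinds of swaps in an admissible coloring.
\begin{enumerate}[(S1)]
\item Let $i\in\pbar(r)$ and $\theta\notin\pbar(r)$. Swapping an $(i,\theta)$-chain that avoids $r$ gives an admissible coloring. If $\theta\notin K$, then $S$ is unchanged. In any case, a vertex $z$ can leave $S$ only if $z\notin V(F)$ and $uz$ had color $i$.
\item Let $\theta\in K$. Swapping a $(\beta,\theta)$-chain that avoids $u$ gives an admissible coloring, and $S$ is unchanged.
\end{enumerate}
In (S1), no edge at $r$ changes color. By Lemma~\ref{fan}, every vertex of $F$ missing $i$ or $\theta$ lies in the chain of $r$, so the missing colors on $F$ are unchanged. The statements about $S$ follow from $i\notin K$. In (S2), $u$ is the only vertex of $F$ missing $\beta$ or $\theta$, and no edge at $u$ changes color. At $r$, both colors appear on edges outside $H$, by (F2) and the definition of $K$. Exchanging them preserves admissibility.

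\begin{proof}[Proof of Lemma~\ref{extend}]
We first show that, in every admissible coloring,
\begin{equation}\label{nomiss}
\text{no vertex of $S\setminus\{r\}$ misses a color of $\pbar(r)$.}
\end{equation}
For vertices of $F$ this is Lemma~\ref{fan}. Suppose that $z\in S\setminus V(F)$ misses $i\in\pbar(r)$, and let $\tau=\varphi(uz)$. Then $\tau\notin K\cup\{i,\beta\}$. Do $i\to\beta$ at $z$. Since $r$ and $u$ are $(i,\beta)$-linked, this is a swap of type (S1). Now recolor $uz$ with $\beta$. The sequence $F$ is still an $H$-fan, and $u$ misses $\tau$. By (F1), either another vertex of $F$ misses $\tau$, or $F$ extends along the edge of color $\tau$ at $r$. The first outcome contradicts Lemma~\ref{fan} and the second contradicts the choice of $F$. This proves~\eqref{nomiss}.

If (b) fails, do $\theta\to i$ at $z$. By (S1), the new coloring is admissible and $z$ is still in $S$. This contradicts~\eqref{nomiss}, so (b) holds.

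Since $\beta\notin K$, part (b) shows that $u$ is the only vertex of $S$ missing $\beta$, in every admissible coloring. It follows that
\begin{equation}\label{betalink}
\text{if $z\in S$ misses $\theta\in K$, then $u$ and $z$ are $(\beta,\theta)$-linked.}
\end{equation}
Indeed, $z\notin V(F)$ by the definition of $K$. If $u$ and $z$ were not linked, then $\theta\to\beta$ at $z$ would be a swap of type (S2), and it would produce a second vertex of $S$ missing $\beta$.

For (a), suppose that two vertices of $S$ miss $\theta$. By~\eqref{nomiss}, neither is $r$. If $\theta\notin K$, both are $(i,\theta)$-linked to $r$ by (b). If $\theta\in K$, both are different from $u$ and $(\beta,\theta)$-linked to $u$ by~\eqref{betalink}. In either case a chain would have three ends, which is impossible.

For (c), let $z$ be the vertex of $S$ missing $\theta$. Suppose that $\theta\notin K$. By (a) and (b), the only vertices of $S$ missing $i$ or $\theta$ are $r$ and $z$, and they are linked. So swapping the $(i,\theta)$-chain of $w$ has the required effect, by (S1). In particular, we can pass between $i$ and $\beta$ at $w$. If $\theta\in K$, then~\eqref{betalink} and (S2) allow us in the same way to pass between $\beta$ and $\theta$ at $w$. Combining these two steps proves (c).

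For (d), suppose that an edge $g$ of color $i$ joins $z\in S\setminus\{r\}$ to a vertex $w$ missing $j\in\pbar(r)$. Then $w\ne r$ and $j\ne i$, and $w\notin S$ by (a). Choose $\gamma\in\pbar(z)$. By (c), applied to $j$ and $\gamma$, we can make $w$ miss $\gamma$ without changing any edge of color $i$. Recolor $g$ with $\gamma$, so that $z$ misses $i$. If $z\in V(F)$, then the initial part of $F$ ending at $z$ is a fan that is not elementary. If $z\notin V(F)$, then the new coloring is admissible and has the same set $S$, contrary to (a).
\end{proof}

\section{Proof of Lemma~\ref{pair}}

\begin{proof}
By Lemma~\ref{extend}(a), $p,q\notin S$. Let $\tau$ be the color of an edge between $\{p,q\}$ and $R\setminus\{r\}$. By Lemma~\ref{extend}(d), $\tau\notin\pbar(r)$. Throughout the proof, $\varphi$ denotes the current coloring and $S$ its extended fan.

Call a vertex $z\in S\setminus\{r\}$ \emph{protected} if $z\in V(F)$ or $\varphi(uz)\notin\{1,2,\tau\}$. By (S1), a protected vertex stays protected when we swap a $(1,\tau)$-chain or a $(2,\tau)$-chain that avoids $r$. In the initial coloring, a vertex of $R\setminus\{r\}$ is protected if it misses $\tau$ or is joined to $p$ or $q$ by an edge of color $\tau$.

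\medskip
\noindent\textbf{Claim 1.} \emph{Let $\{i,j\}=\{1,2\}$. Suppose that, in an admissible coloring, a vertex $w$ misses $\tau$ and is joined to a protected vertex by an edge of color $i$. Then $w$ and $r$ are $(j,\tau)$-linked.}

\smallskip
Otherwise, doing $\tau\to j$ at $w$ gives a contradiction to Lemma~\ref{extend}(d). This proves the claim.

\medskip
We first show that $\tau\notin\pbar(R)$. Suppose that an edge $pz$ with $z\in R\setminus\{r\}$ has color $\tau$, and that $z'\in R\setminus\{r\}$ misses $\tau$. Both $z$ and $z'$ are protected. By Lemma~\ref{extend}(b), $r$ and $z'$ are $(1,\tau)$-linked, so the $(1,\tau)$-chain of $p$ avoids them. Do $1\to\tau$ at $p$. Now $pz$ has color $1$, and both $p$ and $z'$ miss $\tau$. By Claim~1 and Lemma~\ref{extend}(b), both are $(2,\tau)$-linked to $r$, which is impossible.

It remains to exclude two edges $pz$ and $qz'$ of color $\tau$ with $z,z'\in R\setminus\{r\}$. Suppose that they exist. Then $z\ne z'$, both vertices are protected, and $\tau\ne\beta$ because $\tau\notin\pbar(R)$.

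\medskip
\noindent\textbf{Claim 2.} \emph{After possibly exchanging $(p,z)$ with $(q,z')$, there is an admissible coloring in which $z'$ is protected and}
\begin{equation}\label{state}
z,z'\in S,\qquad 2\in\pbar(p),\quad\varphi(pz)=\tau,\qquad \tau\in\pbar(q),\quad\varphi(qz')=1.
\end{equation}

At most one of $p$ and $q$ is $(1,\tau)$-linked to $r$, so we may assume that $q$ is not. Do $1\to\tau$ at $q$. Then $qz'$ has color $1$, and $q$ is $(2,\tau)$-linked to $r$ by Claim~1. If the swapped chain ended at $p$, then Claim~1 would also link $p$ to $r$, which is impossible. Hence $p$ still misses $1$ and $pz$ still has color $\tau$. Both $1$ and $\tau$ were present at $z'$ before the swap, so both are still present there.

Choose $\gamma'\in\pbar(z')$. Then $\gamma'\notin\{1,2,\tau\}$. By Lemma~\ref{extend}(b), $r$ and $z'$ are $(1,\gamma')$-linked, and their chain contains $qz'$. Do $1\to\gamma'$ at $p$. This is a swap of type (S1) that keeps the color of $qz'$. The vertex $z'$ is still protected and still misses $\gamma'$, so it is $(2,\gamma')$-linked to $r$. Do $\gamma'\to2$ at $p$. This is again of type (S1), and it also keeps $z'$ protected and keeps the color of $qz'$. Neither swap involves $\tau$.

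Finally, $z$ is still in $S$. If $\gamma'\notin K$, this follows from (S1). If $\gamma'\in K$ and $z\notin V(F)$, then the color of $uz$ was not in $\{1,2,\gamma'\}$, so it did not change. This proves Claim~2.

\medskip
We now consider the positions of $z$ and $z'$. The first two cases use only~\eqref{state}, and not the fact that $z'$ is protected.

\medskip
\noindent\textbf{Case 1.} $z\notin V(F)$.

Choose $\gamma\in\pbar(z)$. Since $p$ misses $2$, we have $p\notin S$. By Lemma~\ref{extend}(c), we can make $p$ miss $\gamma$ using only the colors $2,\gamma,\beta$. None of these is $1$ or $\tau$. Recolor $pz$ with $\gamma$. The coloring is admissible, $S$ is unchanged, and both $z$ and $q$ miss $\tau$. Hence $q\notin S$ by Lemma~\ref{extend}(a). By Lemma~\ref{extend}(c), we can make $q$ miss $2$ using only the colors $2,\tau,\beta$. The edge $qz'$ still has color $1$, contrary to Lemma~\ref{extend}(d).

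\medskip
\noindent\textbf{Case 2.} $z,z'\in V(F)$ and $z'$ precedes $z$.

As in Case~1, make $p$ miss a color $\gamma\in\pbar(z)$ and recolor $pz$ with $\gamma$. The initial part $F'$ of $F$ ending at $z$ is still a fan, and $z$ now misses $\tau$. Choose $\gamma'\in\pbar(z')$. Do $\tau\to2$ and then $2\to\gamma'$ at $q$. By Lemma~\ref{fan} applied to $F'$, each of these chains avoids $r$ and has no end in $F'$. So $F'$ remains a fan with the same missing colors. Now recolor $qz'$ with $\gamma'$. Then $z'$ misses $1$, and the initial part of $F$ ending at $z'$ contradicts Lemma~\ref{fan}.

\medskip
\noindent\textbf{Case 3.} $z\in V(F)$, and either $z'\notin V(F)$ or $z$ precedes $z'$.

Both $z$ and $z'$ are protected. By Claim~1, $q$ and $r$ are $(2,\tau)$-linked, so the $(2,\tau)$-chain of $p$ avoids them. Do $2\to\tau$ at $p$. Then $pz$ has color $2$ and $p$ misses $\tau$. By Claim~1, $p$ and $r$ are $(1,\tau)$-linked, so the $(1,\tau)$-chain of $q$ avoids them. Do $\tau\to1$ at $q$. We obtain an admissible coloring with
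\[
z,z'\in S,\qquad 1\in\pbar(q),\quad\varphi(qz')=\tau,\qquad \tau\in\pbar(p),\quad\varphi(pz)=2.
\]
This is~\eqref{state} with $(p,z,2)$ and $(q,z',1)$ exchanged. Case~1 or Case~2 now gives a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{complete}}\label{pcomplete}

\begin{proof}
Among the $\D$-edge-colorable spanning subgraphs of $M$ that contain $M-E(H)$, choose one, $M_0$, with the most edges. Call the edges of $M$ outside $M_0$ \emph{uncolored}. They all belong to $H$. Suppose that there is an uncolored edge $e=rs_0$. Then $G=M_0+e$ is not $\D$-edge-colorable.

We apply Section~\ref{setting} to $G$ and its simple subgraph $H_0=(X,E(H)\cap E(G))$. Let $F=(r,s_0,\dots,s_\ell)$ be a maximum $H_0$-fan, with $u$ and $K$ as defined there. In any $\D$-edge-coloring of $M_0$, a vertex of $X$ incident with $c$ uncolored edges misses exactly $1+c$ colors. Vertices outside $X$ miss none.

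We first find two vertices to which Lemma~\ref{pair} applies. The sizes of the sets $\pbar(w)$ sum to at least $\D+2$. Since $M$ has odd order, each color is missing at an odd number of vertices. Hence some color $\theta$ is missing at three or more vertices. If $r$ misses $\theta$, name this color $1$. Otherwise, give the name $1$ to any color missing at $r$. Two of the vertices missing $\theta$ then lie outside the $(1,\theta)$-chain of $r$, and we swap the one or two chains that contain them. By (S1), the coloring remains admissible.

In either case we have an admissible coloring $\varphi$ in which $r$ and two other vertices $p,q\in X$ miss $1$. Let $2$ be another color missing at $r$. Define $R$ as in Lemma~\ref{pair}, and put $t=|R|$.

\medskip
\noindent\textbf{Claim 3.} $t\ge\D-2m$.

\smallskip
Let $a$ be the number of uncolored edges at $u$ other than $e$. By Lemma~\ref{fan}, the vertices $s_0,\dots,s_\ell$ together miss at least $(\ell+1)+1+a$ different colors, and all of these are present at $r$. Exactly $\ell$ of them appear on edges of the fan. Since $F$ is maximum, the others appear at $r$ on edges outside $H$. There are at most $m$ such edges, so
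\[
|K|\le m-2-a.
\]
A vertex of $X\setminus R$ is nonadjacent to $u$ in $H$, or is joined to $u$ by an uncolored edge other than $e$, or is joined to $u$ by an edge with a color in $K\cup\{1,2\}$. Therefore
\[
|X\setminus R|\le m+a+|K|+2\le2m,
\]
which proves the claim.

\medskip
By Lemma~\ref{extend}(a), $p,q\notin R$. Hence $H$ has at least $2(t-1-m)$ edges between $\{p,q\}$ and $R\setminus\{r\}$. Let $b$ of these be uncolored. The set $R$ is elementary and contains both ends of $e$, so $|\pbar(R)|\ge t+2+b$. Lemma~\ref{pair} now gives
\[
2(t-1-m)-b\le\D-|\pbar(R)|\le\D-t-2-b,
\]
that is, $3t\le\D+2m$. Together with Claim~3, this gives $\D\le4m$, contrary to the hypothesis. Thus no edge is uncolored, and $M$ is $\D$-edge-colorable.
\end{proof}

\end{document}
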